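# Instrumental variable quantile regression with many weak instruments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the limit distribution of GMM and jackknife GMM estimators of the instrumental variable quantile regression model when the number of instruments $K$ grows and the concentration parameter $\mu^2$ may be far below the sample size. The estimation error splits into a bias proportional to $\tau-1/2$, a Gaussian term of order $1/\mu$, and an independent non-Gaussian term of order $(K/\mu^4)^{1/3}$. The normal approximations known for smooth moments therefore fail: the jackknife estimator is asymptotically normal if and only if $K/\mu\to0$. We then build instruments from leave-one-out finite differences. The resulting estimator is asymptotically normal with conventional standard errors whenever $K/\mu^4\to0$, and it attains the efficient GMM variance when $K/\mu^2\to0$. If $K/\mu^4$ stays away from zero, no estimator is uniformly consistent.

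## 1 Introduction

Examiner assignments and interacted natural experiments produce many instruments, each of which carries little information. Their effect on linear models is well understood (Bekker, 1994). Jackknife estimators are asymptotically normal when $K/\mu^4\to0$ (Chao et al., 2012), and this condition cannot be weakened (Mikusheva and Sun, 2022). For nonlinear models, Han and Phillips (2006) and Newey and Windmeijer (2009) give limit distributions for differentiable moments. The moments of instrumental variable quantile regression (IVQR; Chernozhukov and Hansen, 2005) are step functions, and to our knowledge no such theory exists for them. This paper provides one.

Our analysis is related to that of Franguridi, Gafarov and Wüthrich (2020; FGW below), who study just-identified quantile estimators with a fixed number of instruments. They keep as explicit terms two objects that are usually discarded: the nonzero sample moments, and the local increment of the empirical process. They also isolate the influence of an observation on its own indicator, which produces a bias proportional to $\tau-1/2$. In their setting these effects are of higher order. We expand the GMM criterion with many instruments, where analogous effects are of first order.

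The expansion yields the limit distribution of the exact GMM and jackknife estimators. Its new component comes from the product of the sample moments and the empirical process increment. It is a cube-root term of the kind studied by Kim and Pollard (1990), and the jackknife does not remove it. In the regime $K\asymp\mu^2$ of Newey and Windmeijer (2009), the continuously updated estimator at the median converges at rate $\mu^{-2/3}$, whereas with smooth moments the rate is $\mu^{-1}$. The closest earlier finding is that non-smooth GMM with fixed $K$ has a cube-root rate under misspecification (Hong and Li, 2023; Kang, Lee and Song, 2025). Our model is correctly specified.

The expansion also suggests a correction. We apply the finite differences of Powell (1986), which FGW use to estimate bias components, to each observation, and we project them on the instruments with the own observation left out. This combines the jackknife first stage of Angrist, Imbens and Krueger (1999) with the density-weighted first stage of Alejo, Galvao and Montes-Rojas (2021). The corrected estimator is asymptotically normal throughout the range in which consistent estimation is possible.

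Earlier work on IVQR covers other questions. Chernozhukov and Hansen (2008), Jun (2008) and Chernozhukov, Hansen and Jansson (2009) construct identification-robust tests. Kaplan and Sun (2017) and de Castro et al. (2019) smooth the moments with $K$ fixed. Chen and Pouzo (2009) allow a slowly growing number of non-smooth moments and obtain root-$n$ normal limits.

**Roadmap.** Section 2 sets out the model. Section 3 states the results, Section 4 evaluates them in an examiner design, and Section 5 concludes. The Appendix contains the proofs.

## 2 Model and estimators

We observe independent pairs $(Y_i,W_i)$, $i=1,\dots,n$, with $W_i\in\mathbb R^d$, and an $n\times K$ instrument matrix $Z$ of rank $K$, on which we condition. The distributions may change with $n$. The dimension $d$, the level $\tau\in(0,1)$ and the parameter $\theta_0\in\Theta$ are fixed. The model is
$$\Pr(\varepsilon_i\le0)=\tau\quad\text{for all }i,\qquad \varepsilon_i=Y_i-W_i'\theta_0 .$$
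Positive constants $c,C$ do not depend on $i$ or $n$ and may change between occurrences. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.

Let $\psi(\theta)\in\mathbb R^n$ have entries $1\{Y_i\le W_i'\theta\}-\tau$, and let $\bar\psi(\theta)=\mathbb E\psi(\theta)$. Define
$$P=Z(Z'Z)^{-1}Z',\qquad p=(P_{11},\dots,P_{nn})',\qquad A=P-\operatorname{diag}(p),\qquad v_i=\sum_jA_{ij}^2=P_{ii}(1-P_{ii}).$$
The efficiently weighted GMM estimator minimizes $\psi(\theta)'P\psi(\theta)$ over $\Theta$; see Chen and Lee (2018) for exact computation. The jackknife estimator minimizes $\psi(\theta)'A\psi(\theta)$. An indicator equals its square, so
$$\psi'P\psi=\psi'A\psi+(1-2\tau)\,p'\psi+\tau(1-\tau)K. \tag{1}$$
Both estimators therefore minimize
$$Q(\theta)=\psi(\theta)'A\psi(\theta)+\lambda\,p'\psi(\theta),$$
with $\lambda=1-2\tau$ for GMM and $\lambda=0$ for the jackknife. We write $\hat\theta$ for any measurable minimizer. At the median $\psi_i(\theta)^2\equiv1/4$, so two-step GMM, continuously updated GMM and the jackknife estimator coincide.

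**Assumption 1 (Regressors and conditional density).** $\Theta$ is compact and convex, with $\theta_0$ in its interior. The first entry of $W_i$ is 1, and $|W_i|\le C$. Given $W_i$, the error $\varepsilon_i$ has a density $f_i(\cdot|W_i)$ that is bounded by $C$ and $C$-Lipschitz.

The Jacobian $\Pi=\nabla\bar\psi(\theta_0)$ is the $n\times d$ matrix with rows $\pi_i'=\mathbb E[f_i(0|W_i)W_i']$. Set
$$H=\Pi'A\Pi,\qquad \mu^2=\lambda_{\min}(H),\qquad \Gamma_n=\frac1K\sum_iv_i\,\mathbb E[f_i(0|W_i)W_iW_i'] .$$
The concentration parameter $\mu^2$ measures identification in the weakest direction. For $x\in\mathbb R^n$, define the seminorm
$$\|x\|_*=|Px|+\Big(\sum_iP_{ii}x_i^2\Big)^{1/2}+|\lambda|\,\frac{|p'x|}{|p|}\ \le\ 3|x| .$$
For an $n\times d$ matrix $X$, let $\|X\|_*=\sup_{|y|=1}\|Xy\|_*$.

**Assumption 2 (Instruments).** $K\to\infty$, $\max_iP_{ii}\le\min(CK/n,\,1-c)$, and $\Gamma_n\succeq cI$. The matrix $H$ is positive definite, and $\|\Pi y\|_*^2\le Cy'Hy$ for all $y$.

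**Assumption 3 (Identification).**

1. For each $\epsilon>0$, $\liminf_n\inf_{|\theta-\theta_0|\ge\epsilon}\mu^{-2}\bar\psi(\theta)'A\bar\psi(\theta)>0$.
2. There are maps $\chi=\chi_n:\Theta\to\mathbb R^d$ with $\chi(\theta_0)=0$, $\nabla\chi(\theta_0)=I$ and $C$-Lipschitz derivative, such that $R=\bar\psi-\Pi\chi$ satisfies $\|\nabla R(\theta)-\nabla R(\theta')\|_*\le C\mu|\theta-\theta'|$.

With weak instruments, the criterion has a curved valley along which the intercept offsets changes in the slope. The map $\chi$ straightens this valley. Appendix C verifies the following examples.

**Example 1 (Many strong instruments).** If $\mu^2\ge cn$, then Assumption 3.2 and the last condition of Assumption 2 hold automatically.

**Example 2 (Many weak instruments with controls).** Let $W_i=(X_i',D_i')'$, where the nonrandom controls $X$ lie in the column space of $Z$ and have projection matrix $P_X$. Suppose that $\sum_i\mathbb E[f_i(0|W_i)]X_iX_i'\succeq cnI$ and $K\le C\mu^2$, and that $(P-P_X)\nabla\bar\psi$ is bounded by $C\mu$ and $C\mu$-Lipschitz. If $\lambda=0$ or all $P_{ii}$ are equal, the same two conditions hold.

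**Example 3 (Examiner design).** Let $W_i=(1,D_i)'$, $\theta=(\gamma,\beta)'$ and $D_i=1\{V_i\le\frac12+m_i\}$. The pairs $(\varepsilon_i,V_i)$ are i.i.d. with a fixed law, and $V_i$ is uniform on $[0,1]$. The conditional density $f(x|v)$ of $\varepsilon_i$ given $V_i=v$ is positive. Both $f$ and $\partial_xf$ are bounded, and jointly continuous for $v$ near $1/2$. The column space of $Z$ contains $\mathbf 1$ and $m\neq0$, with $\sum_im_i=0$ and $\max_i|m_i|\to0$. Finally, $K\to\infty$, $K/n\to0$ and $\max_iP_{ii}\le CK/n$. Then Assumptions 1–3 hold with $\mu\asymp|m|$, whatever the size of $K/\mu^2$.

## 3 Asymptotic theory with many instruments

### 3.1 Stochastic expansion of the criterion

Define
$$r_n=\max\Big\{\frac1\mu,\ \Big(\frac K{\mu^4}\Big)^{1/3},\ \frac{|\lambda|K}{\mu\sqrt n}\Big\},\qquad a_n=\mu r_n,\qquad \Lambda_n=\mu H^{-1/2}.$$
Let $\xi=\psi(\theta_0)$, let $\Delta(\theta)=\psi(\theta)-\bar\psi(\theta)-\xi$ be the centered increment, and put
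$$B_n(s)=\frac{\Delta(\theta_0+r_ns)'A\xi}{\sqrt{Kr_n}} .$$
For bounded $t\in\mathbb R^d$, let $\theta_n(t)$ be the solution near $\theta_0$ of $H^{1/2}\chi(\theta)=a_nt$.

**Theorem 1.** *Suppose that Assumptions 1–3 hold and $r_n\to0$. Then $\hat\theta-\theta_0=O_p(r_n)$ and $H^{1/2}\chi(\hat\theta)=O_p(a_n)$. Uniformly over bounded sets of $t$,*
$$\frac{Q(\theta_n(t))-Q(\theta_0)}{a_n^2}=|t|^2+\frac{\lambda}{a_n}t'H^{-1/2}\Pi'p+\frac2{a_n}t'H^{-1/2}\Pi'A\xi+2\Big(\frac K{\mu a_n^3}\Big)^{1/2}B_n(\Lambda_nt)+o_p(1).$$

The second term is the own-observation effect, and the third is the usual score. The fourth multiplies the empirical process increment by the sample moments. With differentiable moments it would be linear in $t$. Here its variance grows like $|t|$, as for a Brownian motion.

### 3.2 Limit distribution of exact estimators

Let $\nu_n(s)=K^{-1}\sum_iv_i\,\mathbb E[f_i(0|W_i)|W_i's|]$. Suppose that
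$$\Lambda_n\to\Lambda,\qquad \nu_n\to\nu\ \text{pointwise},\qquad \frac1{\mu r_n}\to\alpha_1,\qquad \frac{(K/\mu^4)^{1/3}}{r_n}\to\alpha_2 . \tag{2}$$
By compactness, every subsequence has a further subsequence along which (2) holds.

Let $\mathbb B$ be the continuous centered Gaussian process on $\mathbb R^d$ with $\mathbb B(0)=0$ and $\mathbb E(\mathbb B(s)-\mathbb B(s'))^2=\tau(1-\tau)\nu(s-s')$. Define
$$\mathcal C=\operatorname*{argmin}_{t\in\mathbb R^d}\ \{|t|^2+2\mathbb B(\Lambda t)\},$$
and let $\mathcal N\sim N(0,\tau(1-\tau)I)$ be independent of $\mathbb B$.

**Theorem 2.** *Suppose that Assumptions 1–3 and (2) hold and $r_n\to0$. Then*
$$\frac1{r_n}\Big(\hat\theta-\theta_0+\frac\lambda2H^{-1}\sum_iP_{ii}\pi_i\Big)\ \to_d\ \Lambda(\alpha_1\mathcal N+\alpha_2\mathcal C).$$

The error has three components. The first is the GMM bias $(\tau-\frac12)H^{-1}\sum_iP_{ii}\pi_i$, the many-instrument counterpart of the term $\kappa_\tau$ in FGW. The second is the textbook Gaussian error. The third has order $(K/\mu^4)^{1/3}$ and is common to both estimators.

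**Corollary 1.** *Under the conditions of Theorem 2:*

1. *If $K/\mu\to0$, then $\mu(\hat\theta-\theta_0)\to_dN(0,\tau(1-\tau)\Lambda^2)$.*
2. *If $\liminf K/\mu>0$, and either $\lambda=0$ or $K^2\mu=O(n^{3/2})$, then the limit in Theorem 2 is not Gaussian.*
3. *Suppose that $K/\mu\to\infty$, that either $\lambda=0$ or $K^2\mu=o(n^{3/2})$, and that $\Lambda=uu'$ for a unit vector $u$. Then*
$$(\mu^4/K)^{1/3}(\hat\theta-\theta_0)\to_d\{4\tau(1-\tau)\nu(u)\}^{1/3}\,\mathbb C\,u,$$
*where $\mathbb C$ has Chernoff's distribution, the law of the minimizer of $x^2$ plus a standard two-sided Brownian motion.*

**Remark 1 (GMM shifts the quantile level).** Suppose that $Z$ contains a constant and $P_{ii}=K/n$ for all $i$. Then $A\mathbf 1=(1-K/n)\mathbf 1$. Completing the square in (1) shows that GMM at level $\tau$ is numerically the jackknife estimator at level $\tau+(\tau-\frac12)K/(n-K)$.

### 3.3 Feasible correction with finite-difference instruments

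In this subsection $\lambda=0$, so $r_n=\max\{1/\mu,(K/\mu^4)^{1/3}\}$. Take a pilot estimator $\hat\vartheta$ and a bandwidth $h$. Let $T=T(\hat\vartheta)$, where $T(\vartheta)$ is the $n\times d$ matrix with rows
$$T_i(\vartheta)'=\frac{1\{Y_i\le W_i'\vartheta+h\}-1\{Y_i\le W_i'\vartheta-h\}}{2h}\,W_i' .$$
Define $\hat Z=AT$ and $\hat H=\hat Z'T$. The corrected estimator is a just-identified IVQR estimator with instruments $\hat Z$:
$$\hat\theta_c\in\operatorname*{argmin}_{|\theta-\hat\vartheta|\le h}\ \psi(\theta)'\hat Z\hat H^{-1}\hat Z'\psi(\theta),\qquad \hat V=\tau(1-\tau)\hat H^{-1}\hat Z'\hat Z\hat H^{-1}.$$
The matrix $\hat V$ is the conventional variance estimator, which treats $\hat Z$ as exogenous. The proof shows that $\hat H$ is positive definite with probability tending to one. Only the instruments are smoothed, so the estimating equations have no smoothing bias.

**Theorem 3.** *Suppose that Assumptions 1–3 hold and $K/\mu^4\to0$. Let $h\to0$ with $h/r_n\to\infty$, and let $\hat\vartheta-\theta_0=o_p(h)$, as is true of the jackknife estimator. Then*
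$$\hat\theta_c-\theta_0=O_p\Big(\frac1\mu+\frac{\sqrt{K/h}}{\mu^2}\Big).$$
*For every fixed $\ell\in\mathbb R^d$ with $\liminf\mu^2\ell'H^{-1}\ell>0$,*
$$\frac{\ell'(\hat\theta_c-\theta_0)}{(\ell'\hat V\ell)^{1/2}}\to_dN(0,1),\qquad \frac{\ell'\hat V\ell}{\ell'V_n\ell}\to_p1,$$
*where $V_n=\tau(1-\tau)H^{-1}\{\Pi'A^2\Pi+K\Gamma_n/(2h)\}H^{-1}$. If also $K/(h\mu^2)\to0$, then $\ell'V_n\ell$ is asymptotically equal to the efficient GMM variance $\tau(1-\tau)\ell'(\Pi'P\Pi)^{-1}\ell$.*

The condition on $\ell$ holds for every $\ell\ne0$ in Example 1, and for the coefficient on $D_i$ in Example 3. The bandwidth may tend to zero arbitrarily slowly. Hence the rate comes arbitrarily close to the linear jackknife rate $1/\mu+\sqrt K/\mu^2$, and the efficient variance is attainable whenever $K/\mu^2\to0$.

### 3.4 Limits to consistent estimation

The condition $K/\mu^4\to0$ cannot be dropped. The following result is a quantile analogue of the impossibility theorem of Mikusheva and Sun (2022).

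**Theorem 4.** *In Example 3, let $Z$ consist of the dummies of $K$ groups of equal size, with $K$ even. Let $|m_i|=\bar m$ for all $i$, and suppose that $|m|^4/K$ is bounded. There are $\epsilon>0$ and finitely many pairs of a parameter $\theta_0$ and a density $f$ with the following property. For all large $n$ and every estimator $\hat\beta$, one of these pairs and one choice of the signs of $m$ give $\Pr(|\hat\beta-\beta_0|\ge\epsilon)\ge1/2$.*

## 4 Illustration

Take Example 3 at the median, and suppose that $f(0|v)=f$ for all $v$. The weak direction $u$ is proportional to $w=(-\frac12,1)'$. Appendix C gives $\mu\sim f|m|/|w|$ and $\nu(u)=f/(2|w|)$. Theorem 2 then approximates the law of $f\cdot(\hat\beta-\beta_0)$ by the independent sum
$$\frac{1}{2|m|}\,N(0,1)+\Big(\frac{K}{2|m|^4}\Big)^{1/3}\mathbb C .$$
Consider $K=100$ examiners and $|m|^2=250$, so that the expected first-stage $F$ statistic is about $1+4|m|^2/K=11$. The Gaussian term has variance $0.0010$. Since $\operatorname{Var}\mathbb C\approx0.264$ (Groeneboom and Wellner, 2001), the second term has variance about $0.0023$. The approximating variance is thus more than three times the textbook one. These numbers evaluate the limit formula and are not simulation results.

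## 5 Conclusion

With many instruments, the discontinuity of quantile moments changes the first-order behavior of GMM. Normality breaks down once $K$ is of order $\mu$, long before it does for jackknife estimators with smooth moments. Leave-one-out finite-difference instruments restore it up to the boundary of consistent estimation.

Our results assume independent observations, bounded regressors and comparable leverages. We do not treat continuous updating away from the median, or data-driven choice of $h$.

## References

Alejo, J., A. Galvao and G. Montes-Rojas (2021). A first-stage representation for instrumental variables quantile regression. arXiv:2102.01212.

Angrist, J., G. Imbens and A. Krueger (1999). Jackknife instrumental variables estimation. *J. Appl. Econometrics* 14.

Bekker, P. (1994). Alternative approximations to the distributions of instrumental variable estimators. *Econometrica* 62.

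Chao, J., N. Swanson, J. Hausman, W. Newey and T. Woutersen (2012). Asymptotic distribution of JIVE in a heteroskedastic IV regression with many instruments. *Econometric Theory* 28.

Chen, L.-Y. and S. Lee (2018). Exact computation of GMM estimators for instrumental variable quantile regression models. *J. Appl. Econometrics* 33.

Chen, X. and D. Pouzo (2009). Efficient estimation of semiparametric conditional moment models with possibly nonsmooth residuals. *J. Econometrics* 152.

Chernozhukov, V. and C. Hansen (2005). An IV model of quantile treatment effects. *Econometrica* 73.

Chernozhukov, V. and C. Hansen (2008). Instrumental variable quantile regression: a robust inference approach. *J. Econometrics* 142.

Chernozhukov, V., C. Hansen and M. Jansson (2009). Finite sample inference for quantile regression models. *J. Econometrics* 152.

de Castro, L., A. Galvao, D. Kaplan and X. Liu (2019). Smoothed GMM for quantile models. *J. Econometrics* 213.

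de la Peña, V. and E. Giné (1999). *Decoupling*. Springer.

Franguridi, G., B. Gafarov and K. Wüthrich (2020). Bias correction for quantile regression estimators. arXiv:2011.03073.

Groeneboom, P. and J. Wellner (2001). Computing Chernoff's distribution. *J. Comput. Graph. Statist.* 10.

Han, C. and P. Phillips (2006). GMM with many moment conditions. *Econometrica* 74.

Hong, H. and J. Li (2023). Rate-adaptive bootstrap for possibly misspecified GMM. *Econometric Theory*.

Jun, S. J. (2008). Weak identification robust tests in an instrumental quantile model. *J. Econometrics* 144.

Kang, B., S. Lee and J. Song (2025). Convergence rates of GMM estimators with nonsmooth moments under misspecification. arXiv:2501.09540.

Kaplan, D. and Y. Sun (2017). Smoothed estimating equations for instrumental variables quantile regression. *Econometric Theory* 33.

Kim, J. and D. Pollard (1990). Cube root asymptotics. *Ann. Statist.* 18.

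Mikusheva, A. and L. Sun (2022). Inference with many weak instruments. *Rev. Econ. Stud.* 89.

Newey, W. and F. Windmeijer (2009). Generalized method of moments with many weak moment conditions. *Econometrica* 77.

Pakes, A. and D. Pollard (1989). Simulation and the asymptotics of optimization estimators. *Econometrica* 57.

Powell, J. (1986). Censored regression quantiles. *J. Econometrics* 32.

Rotar, V. (1979). Limit theorems for polylinear forms. *J. Multivariate Anal.* 9.

van der Vaart, A. and J. Wellner (1996). *Weak Convergence and Empirical Processes*. Springer. Cited as VW.

# Appendix

## A Auxiliary results

Assumptions 1–3 hold throughout this section. Write
$$\delta=\theta-\theta_0,\qquad S=H^{1/2},\qquad U=\Pi S^{-1},\qquad \zeta(\theta)=S\chi(\theta),\qquad \rho(\theta)=|\zeta(\theta)|+\mu|\delta| .$$
Then $\bar\psi=U\zeta+R$, $U'AU=I$, $\|U\|_*\le C$ and $\|S^{-1}\|=1/\mu$. We also have $\|A\|\le1$, $\|A\|_F^2\le K$, $|p|\le CK/\sqrt n$ and $\mu\le C\sqrt n$. Splitting $A=P-\operatorname{diag}(p)$ and applying Cauchy–Schwarz gives
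$$|x'Ay|\le\|x\|_*\|y\|_*,\quad |Ax|\le\|x\|_*,\quad |(Ax)_i|\le P_{ii}^{1/2}\|x\|_*,\quad |\lambda p'x|\le|p|\,\|x\|_* . \tag{3}$$

**Lemma A.1.** *For all large $n$:*

1. *On a fixed ball around $\theta_0$, the map $\chi$ is injective, $\delta=\chi+O(|\chi|^2)$ and $\mu|\delta|\le2|\zeta|$. The image of this ball contains a fixed ball around $0$.*
2. *On $\Theta$, we have $\|R\|_*\le C\mu|\delta|^2$, $\|\bar\psi\|_*\le C\rho$ and $\bar\psi'A\bar\psi\ge c\rho^2$.*
3. *$cI\preceq U'A^2U\preceq CI$. If $K/\mu^2\to0$, then $U'A^2U\to I$ and $U'PU\to I$.*

*Proof.* Part 1 follows from $\|\nabla\chi-I\|\le C|\delta|$ and the inverse function theorem.

The first two bounds in part 2 follow from $R(\theta_0)=0$ and $\nabla R(\theta_0)=0$. By (3),
$$\big|\bar\psi'A\bar\psi-|\zeta|^2\big|\le C\|R\|_*(|\zeta|+\|R\|_*).$$
If $|\delta|\le\epsilon$ for a small fixed $\epsilon$, then $\|R\|_*\le C\epsilon|\zeta|$, so $\bar\psi'A\bar\psi\ge|\zeta|^2/2\ge c\rho^2$. If $|\delta|>\epsilon$, then $\bar\psi'A\bar\psi\ge|\zeta|^2/2-C\mu^2$, while $\bar\psi'A\bar\psi\ge c\mu^2$ by Assumption 3.1. A convex combination of these two bounds gives the claim.

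For part 3, the upper bound follows from (3). Let $y=Ux$ with $|x|=1$, and put $e=\sum_iP_{ii}y_i^2$. Then $|Py|^2=1+e$ and $|Ay-Py|^2\le(1-c)e$. Hence $|Ay|\ge(1-\sqrt{1-c})|Py|$, which is bounded away from zero. Finally, $|y_i|\le C/\mu$, so $e\le CK/\mu^2$. ∎

Let $O_i=(Y_i,W_i)$. For a function $\phi$, let $\phi^\circ\in\mathbb R^n$ have entries $\phi(O_i)-\mathbb E\phi(O_i)$. For an envelope $F$, let $\sigma_F^2=\max_i\mathbb EF(O_i)^2$.

**Lemma A.2 (Maximal inequalities).** *Let $\mathcal F$ and $\mathcal G$ be pointwise measurable VC-subgraph classes of index at most $C$, with envelopes $F$ and $G$.*

1. *For $b\in\mathbb R^n$, $\ \mathbb E\sup_{\phi\in\mathcal F}|b'\phi^\circ|\le C|b|\sigma_F$.*
2. *Let $b(\cdot)$ be defined on a subset of a ball of radius $r$ in $\mathbb R^d$, with $|b|\le L$ and Lipschitz constant $L/r$. Then $\mathbb E\sup_{\theta,\phi}|b(\theta)'\phi^\circ|\le CL\sup F$.*
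3. *Let $E$ be an $n\times n$ matrix with zero diagonal, and let $O^*$ be an independent copy of the sample. Put $\Xi^2=\sum_{i,j}E_{ij}^2F(O_i)^2G(O_j^*)^2$. For $q\ge2$,*
$$\Big\|\sup_{\phi\in\mathcal F,\,\varphi\in\mathcal G}|\phi^{\circ\prime}E\varphi^\circ|\Big\|_{L^q}\le C_q\|\Xi\|_{L^q}.$$
*In particular, the expected supremum is at most $C\|E\|_F\,\sigma_F\sigma_G$.*

*Proof.* We use two standard facts.

- For every finite measure $\mathsf Q$, the class $\mathcal F$ has an $\epsilon\|F\|_{L^2(\mathsf Q)}$-net in $L^2(\mathsf Q)$ of size at most $(C/\epsilon)^C$ (VW, Theorem 2.6.7).
- Suppose that a process is linear in a coefficient array, and that its sub-exponential norm is at most $C$ times the Euclidean norm of the array. If the arrays have norm at most $L$ and admit $\epsilon L$-nets of size $(C/\epsilon)^C$, then the supremum has sub-exponential norm at most $CL$ (VW, Theorem 2.2.4).

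For part 1, symmetrize with Rademacher signs and condition on the data. Apply the two facts with $\mathsf Q=\sum_ib_i^2\delta_{O_i}$, and then apply Jensen's inequality.

For part 2, first take an $\epsilon r$-net of the values of $\theta$, which changes the array $(b_i(\theta)\phi(O_i))_i$ by at most $\epsilon L\sup F$. Then take a net of $\mathcal F$ for each net point, as in part 1.

For part 3, the decoupling inequality (de la Peña and Giné, 1999, Theorem 3.1.1) lets us evaluate $\varphi^\circ$ on $O^*$, at the cost of a constant factor in the $L^q$ norm. Symmetrizing in each sample leads to $\sum_{i,j}e_ie_j^*E_{ij}\phi(O_i)\varphi(O_j^*)$, with independent signs $e_i,e_j^*$. Given the data, two applications of Khintchine's inequality give the required sub-exponential bound.

The coefficient arrays have norm at most $\Xi$. The distance between two of them is at most $\|\phi-\phi_1\|_{L^2(\mathsf Q_1)}+\|\varphi-\varphi_1\|_{L^2(\mathsf Q_2)}$, where
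$$\mathsf Q_1=\sum_{i,j}E_{ij}^2G(O_j^*)^2\delta_{O_i},\qquad \mathsf Q_2=\sum_{i,j}E_{ij}^2F(O_i)^2\delta_{O_j^*}.$$
Since $\|F\|_{L^2(\mathsf Q_1)}=\|G\|_{L^2(\mathsf Q_2)}=\Xi$, the two facts apply with $L=\Xi$. ∎

The classes used below consist of indicators of half-spaces or slabs, possibly multiplied by a fixed function or with a fixed function subtracted. They are VC-subgraph with index depending only on $d$. Because $W_i$ contains an intercept, suprema over open balls can be taken over rational parameters.

For $|\theta-\theta_1|\le r$, the increment $\psi_i(\theta)-\psi_i(\theta_1)$ has envelope $1\{|Y_i-W_i'\theta_1|\le Cr\}$. For this envelope $\sigma^2\le C\min(r,1)$.

**Lemma A.3 (Central limit theorem).** *Let $\omega\to0$ and $n\omega\to\infty$. Let $a\in\mathbb R^n$ satisfy $|a|\le C$ and $\max_i|a_i|\to0$. Let $\eta_i$ be a centered function of $O_i$ with $|\eta_i|\le C/\sqrt{K\omega}$ and $\mathbb E|\eta_i|\le C\sqrt{\omega/K}$. If*
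$$\tau(1-\tau)\Big(|a|^2+\sum_iv_i\mathbb E\eta_i^2\Big)\to s^2,$$
*then $L=a'\xi+\eta'A\xi\to_dN(0,s^2)$.*

*Proof.* The variance of $L$ equals the displayed expression plus $\sum_{i,j}A_{ij}^2\mathbb E[\eta_i\xi_i]\mathbb E[\eta_j\xi_j]$, which is $O(\omega)$.

Following Rotar (1979), replace the pairs $(\xi_j,\eta_j)$ one at a time by centered Gaussian pairs with the same covariances. Both versions satisfy $\mathbb E\eta_j^2\le C/K$ and $\mathbb E|\eta_j|^3\le CK^{-3/2}\omega^{-1/2}$. Since $A_{jj}=0$, the $j$th pair enters $L$ only through
$$\xi_j\{a_j+(A\eta)_j\}+\eta_j(A\xi)_j,$$
and the coefficients here are independent of that pair. The Marcinkiewicz–Zygmund and Minkowski inequalities give
$$\mathbb E|(A\xi)_j|^3\le Cv_j^{3/2},\qquad \mathbb E|(A\eta)_j|^3\le Cv_j^{3/2}K^{-3/2}\omega^{-1/2}.$$
For a test function with three bounded derivatives, Taylor's theorem bounds the total effect of the replacements by
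$$C\sum_j|a_j|^3+C\sum_jv_j^{3/2}K^{-3/2}\omega^{-1/2}\le C\max_j|a_j|+C(n\omega)^{-1/2}\to0 .$$

The Gaussian version of $L$ is a linear form plus a centered quadratic form in a standard normal vector. The quadratic form has operator norm at most $C/\sqrt K$. After a rotation, it equals $\sum_k\{l_kg_k+m_k(g_k^2-1)\}$, with $g_k$ independent standard normal and $\max_k|m_k|\to0$. Its log characteristic function at $x$ is $-x^2\operatorname{Var}(L)/2+O(\max_k|m_k|)$. ∎

**Lemma A.4.** *If $r_n\to0$, then $B_n$ is asymptotically equicontinuous on bounded sets.*

*Proof.* Note that $nr_n\ge n/\mu\to\infty$. Apply Lemma A.2.3 to the increments over a ball $|s-s_1|<\epsilon$, with $\mathcal G$ consisting of the single function that defines $\xi$. Then $\Xi^2$ is at most $CK/n$ times a sum of independent indicators whose total mean is at most $Cnr_n\epsilon$. Therefore
$$\Big\|\sup_{|s-s_1|<\epsilon}|B_n(s)-B_n(s_1)|\Big\|_{L^q}\le C_q\Big(\epsilon+\frac1{nr_n}\Big)^{1/2}.$$
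Cover the bounded set by $C\epsilon^{-d}$ such balls and take $q>2d$. The limit superior of the expected modulus of continuity is $O(\epsilon^{1/2-d/q})$. ∎

## B Proofs of the main results

### B.1 Proof of Theorem 1

Since $\psi=\bar\psi+\xi+\Delta$,
$$Q(\theta)-Q(\theta_0)=\bar\psi'A\bar\psi+2\bar\psi'A(\xi+\Delta)+2\Delta'A\xi+\Delta'A\Delta+\lambda p'\bar\psi+\lambda p'\Delta. \tag{4}$$

**Step 1 (Bounds on the terms).** Over $|\delta|\le r$, with $r\le C$, Lemma A.2 and (3) give the following bounds on expected suprema:
$$\begin{aligned}
|U'A(\xi+\Delta)|&:\ C, & |U'A\Delta|&:\ C\sqrt r, & |R'A(\xi+\Delta)|&:\ C\mu r^2,\\
|\Delta'A\xi|&:\ C\sqrt{Kr}, & |\Delta'A\Delta|&:\ C\sqrt K\,r, & |p'\Delta|&:\ C|p|\sqrt r .
\end{aligned} \tag{5}$$
The third bound uses Lemma A.2.2 with $b=AR$. In addition, $|\lambda p'x|\le Ca_n\|x\|_*$ for all $x$, and $|p|\le\sqrt K$.

**Step 2 (Rate).** On $\{\rho\le s\}$ we have $|\zeta|\le s$ and $|\delta|\le\min(s/\mu,C)$. By Step 1, the last five terms of (4) have expected supremum at most
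$$C\big(a_ns+\sqrt{Ks/\mu}\big)\le C\big(a_ns+a_n^{3/2}s^{1/2}\big).$$
The first term is at least $c\rho^2$ by Lemma A.1, and $Q(\hat\theta)\le Q(\theta_0)$. Markov's inequality yields
$$\Pr\{2^ka_n<\rho(\hat\theta)\le2^{k+1}a_n\}\le C2^{-k},\qquad k\ge0 .$$
Summing over large $k$ shows that $\rho(\hat\theta)=O_p(a_n)$. This proves both rates.

**Step 3 (Expansion).** Let $\theta=\theta_n(t)$ with $t$ bounded. By Lemma A.1,
$$\delta=r_n\Lambda_nt+O(r_n^2),\qquad \bar\psi=a_nUt+R,\qquad \|R\|_*\le Ca_nr_n .$$
Hence $\bar\psi'A\bar\psi=a_n^2|t|^2+o(a_n^2)$ and $\lambda p'\bar\psi=\lambda a_nt'U'p+o(a_n^2)$. By (5),
$$\bar\psi'A(\xi+\Delta)=a_nt'U'A\xi+o_p(a_n),\qquad \lambda p'\Delta=o_p(a_n).$$
Since $\sqrt{Kr_n}\le a_n^2$, we also have $\Delta'A\Delta=o_p(a_n^2)$. Finally, Lemma A.4 gives $\Delta'A\xi=\sqrt{Kr_n}\{B_n(\Lambda_nt)+o_p(1)\}$. Dividing (4) by $a_n^2$ completes the proof. ∎

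### B.2 Proofs of Theorem 2 and Corollary 1

**Step 1 (Weak convergence).** The vectors $\kappa_n=-\lambda U'p/(2a_n)$ are bounded. It suffices to work along a subsequence on which $\kappa_n\to\kappa$.

Apply Lemma A.3 with $\omega=r_n$,
$$a=\frac{AUx}{a_n},\qquad \eta=\frac{\sum_kc_k\Delta(\theta_0+r_ns_k)}{\sqrt{Kr_n}},$$
for a fixed vector $x$ and finitely many fixed $c_k$ and $s_k$. If $\alpha_1=0$, then $|a|\to0$. If $\alpha_1>0$, then $K=O(\mu)$. In that case $\max_i|a_i|\le C\sqrt{K/n}\to0$ by (3), and $|a|^2\to\alpha_1^2|x|^2$ by Lemma A.1.3. Assumption 1 gives
$$\operatorname{Var}\{\Delta_i(\theta_0+r_ns)-\Delta_i(\theta_0+r_ns')\}=r_n\mathbb E[f_i(0|W_i)|W_i'(s-s')|]+O(r_n^2),$$
which determines the limit of $\sum_iv_i\mathbb E\eta_i^2$ by polarization. The limiting variance has no cross term between $x$ and the $c_k$.

Together with Lemma A.4, this shows that $(U'A\xi/a_n,\,B_n)$ converges weakly to $(-\alpha_1\mathcal N,\,\mathbb B)$, uniformly on compact sets. The process in Theorem 1 therefore converges to
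$$\mathcal Q(t)=|t-t_0|^2-|t_0|^2+2\alpha_2^{3/2}\mathbb B(\Lambda t),\qquad t_0=\kappa+\alpha_1\mathcal N .$$

**Step 2 (The limiting minimizer).** The process $\mathbb B$ has stationary increments, and $\mathbb B(x\,\cdot)$ has the law of $\sqrt x\,\mathbb B$ for $x>0$. The variable $\sup_{|s|\le1}|\mathbb B(s)|$ has Gaussian tails by Borell's inequality. Scaling and the Borel–Cantelli lemma give $\mathbb B(s)=o(|s|^2)$ almost surely. So $|t|^2+2\mathbb B(\Lambda t)$ attains its minimum, and every minimizer lies in the range of the symmetric matrix $\Lambda$.

On that range the increments have positive variance, because $\nu_n(s)\ge s'\Gamma_ns/(C|s|)\ge c|s|$. A continuous Gaussian process with nondegenerate increments almost surely does not attain its minimum at two points (Kim and Pollard, 1990, Lemma 2.6). Thus $\mathcal C$ is well defined.

Given $\mathcal N$, the process $\mathbb B(\Lambda(t_0+\cdot))-\mathbb B(\Lambda t_0)$ has the law of $\mathbb B(\Lambda\,\cdot)$. By scaling, $\mathcal Q$ has a unique minimizer, distributed as $t_0+\alpha_2\mathcal C$ with $\mathcal C$ independent of $\mathcal N$.

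**Step 3 (Conclusion).** By Theorem 1, $\hat t=\zeta(\hat\theta)/a_n$ is tight, and $\hat\theta=\theta_n(\hat t)$ with probability tending to one. The argmax theorem (VW, Theorem 3.2.2) gives $\hat t\to_d\kappa+\alpha_1\mathcal N+\alpha_2\mathcal C$. Theorem 2 follows from
$$\frac{\hat\theta-\theta_0}{r_n}=\Lambda_n\hat t+o_p(1),\qquad r_n\Lambda_n\kappa_n=-\frac\lambda2H^{-1}\Pi'p .$$

**Step 4 (Corollary 1).** In part 1 we have $K/\sqrt n\to0$. Hence $r_n=1/\mu$, $\alpha_2=0$ and $\kappa=0$.

In part 2, $\alpha_2>0$. Since $\|\Lambda\|=1$, the range of $\Lambda$ contains a line. Along this line $\mathbb B(\Lambda\,\cdot)$ is a Brownian motion, so the criterion defining $\mathcal C$ takes negative values. Thus $\Lambda\mathcal C\ne0$ almost surely. The law of $\mathcal C$ is symmetric. Splitting $\{|\mathcal C|>x\}$ into dyadic shells and using scaling and Borell's inequality gives $\Pr(|\mathcal C|>x)\le Ce^{-cx^3}$. Some coordinate of $\Lambda\mathcal C$ is therefore nondegenerate and not Gaussian. By Cramér's decomposition theorem, its sum with an independent Gaussian variable is not Gaussian either.

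In part 3, $\alpha_1=0$, $\alpha_2=1$ and $\kappa=0$. The process $x\mapsto2\mathbb B(xu)$ is a two-sided Brownian motion with variance parameter $4\tau(1-\tau)\nu(u)$. Brownian scaling gives the claim. ∎

### B.3 Proof of Theorem 3

Put $b_n=1+\sqrt{K/h}/\mu$. The bandwidth conditions imply
$$\mu h\to\infty,\qquad nh\to\infty,\qquad \sqrt K/\mu^2=o(h^{3/2}),\qquad b_n/\mu=o(h).$$
Choose $\epsilon_n\to0$ such that $|\hat\vartheta-\theta_0|\le\epsilon_nh$ with probability tending to one, and work on this event. Let $T^\circ(\vartheta)=T(\vartheta)-\mathbb ET(\vartheta)$ and $T_0^\circ=T^\circ(\theta_0)$. Functions of $\vartheta$ written without an argument are evaluated at $\hat\vartheta$.

**Step 1 (Mean of the instruments).** With $e_1$ the intercept direction,
$$\mathbb ET(\vartheta)=\frac1{2h}\int_{-h}^h\nabla\bar\psi(\vartheta+xe_1)\,dx=\Pi J(\vartheta)+E(\vartheta),$$
where $J$ and $E$ are the same averages of $\nabla\chi$ and $\nabla R$. We have $J=I+O(h)$ and $\|E\|_*\le C\mu h$, and $E(\cdot)$ is $C\mu$-Lipschitz in $\|\cdot\|_*$. Set $M=J^{-1}S^{-1}$. Then
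$$M=S^{-1}+O(h/\mu),\qquad TM=U+(E+T^\circ)M . \tag{6}$$

**Step 2 (Expansion of the estimating equations).** Over $|\vartheta-\theta_0|\le\epsilon_nh$, the entries of $T_i(\vartheta)$ have envelope $Ch^{-1}1\{|\varepsilon_i|\le Ch\}$, with $\sigma^2\le C/h$. The entries of $T_i(\vartheta)-T_i(\theta_0)$ have envelope $Ch^{-1}1\{||\varepsilon_i|-h|\le C\epsilon_nh\}$, with $\sigma^2\le C\epsilon_n/h$. Lemma A.2 gives, uniformly over $|\delta|\le2h$,
$$\begin{aligned}
&U'A\Delta=O_p(\sqrt h),\qquad E'A(\xi+\Delta)=O_p(\mu h),\qquad T^{\circ\prime}AU=O_p(h^{-1/2}),\\
&T^{\circ\prime}AR=O_p(\mu h),\qquad T^{\circ\prime}AE=O_p(\mu),\qquad T^{\circ\prime}AT^\circ=O_p(\sqrt K/h),\\
&T^{\circ\prime}A(\xi+\Delta)=T_0^{\circ\prime}A\xi+o_p(\sqrt{K/h}),\qquad T_0^{\circ\prime}A\xi=O_p(\sqrt{K/h}).
\end{aligned}$$
On the same set $\|R\|_*\le Ch|\zeta|$, by Lemma A.1. Substituting these bounds, (6) and $\psi=U\zeta+R+\xi+\Delta$ yields
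$$M'\hat HM=I+o_p(1),\qquad M'\hat Z'\psi(\theta)=\zeta(\theta)+N_n+o_p(|\zeta(\theta)|+b_n), \tag{7}$$
uniformly over $|\delta|\le2h$, where
$$N_n=U'A\xi+S^{-1}T_0^{\circ\prime}A\xi=O_p(b_n).$$

**Step 3 (Linear representation).** We argue as in Pakes and Pollard (1989). By (7), the criterion defining $\hat\theta_c$ equals $(1+o_p(1))|M'\hat Z'\psi(\theta)|^2$ uniformly.

By Lemma A.1, the equation $\zeta(\theta)=-N_n$ has, with probability tending to one, a solution at distance $O_p(b_n/\mu)=o_p(h)$ from $\theta_0$. This solution is feasible, and the criterion there is $o_p(b_n^2)$. Hence $M'\hat Z'\psi(\hat\theta_c)=o_p(b_n)$, and (7) gives $\zeta(\hat\theta_c)=-N_n+o_p(b_n)$. Consequently
$$\hat\theta_c-\theta_0=-S^{-1}N_n+o_p(b_n/\mu). \tag{8}$$
This proves the rate.

**Step 4 (Normality).** Let $x=\Lambda_n\ell$, so that $c\le|x|\le C$. Then $x'N_n/b_n=a'\xi+\eta'A\xi$, with
$$a=AUx/b_n,\qquad \eta=T_0^\circ S^{-1}x/b_n .$$
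Since $\mu b_n\ge\sqrt{K/h}$, we have $|\eta_i|\le C/\sqrt{Kh}$ and $\mathbb E|\eta_i|\le C\sqrt{h/K}$. By (3), $\max_i|a_i|\le C\mu\sqrt{h/n}\to0$. So Lemma A.3 applies with $\omega=h$. Moreover,
$$\Sigma:=\sum_iv_i\operatorname{Var}T_i(\theta_0)=\frac K{2h}\Gamma_n+O(K).$$
The variance expression in Lemma A.3 therefore equals $s_n^2+o(1)$, where $s_n^2=(\mu/b_n)^2\ell'V_n\ell$.

This quantity is bounded. It is also bounded away from zero, because $U'A^2U\succeq cI$, $\Gamma_n\succeq cI$ and $|H^{-1}\ell|\ge\ell'H^{-1}\ell/|\ell|\ge c/\mu^2$. Arguing along subsequences on which $s_n^2$ converges, (8) gives
$$\frac{\ell'(\hat\theta_c-\theta_0)}{(\ell'V_n\ell)^{1/2}}\to_dN(0,1).$$

**Step 5 (Variance estimator).** For any $\phi$,
$$|A\phi^\circ|^2=\phi^{\circ\prime}E_2\phi^\circ+\sum_iv_i(\phi_i^\circ)^2,$$
where $E_2$ is $A^2$ with its diagonal removed, and $\|E_2\|_F\le\sqrt K$. By Lemma A.2.3, $\mathbb E\sup_\phi|A\phi^\circ|^2\le CK\sigma_F^2$. It follows that $\|A(T^\circ-T_0^\circ)\|=o_p(\sqrt{K/h})$ and $\|AT_0^\circ\|=O_p(\sqrt{K/h})$. By (6),
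$$\hat ZM=AU+AT_0^\circ S^{-1}+o_p(b_n).$$
The same split into off-diagonal and diagonal parts, together with $\sum_iv_i^2\le CK^2/n$, gives
$$T_0^{\circ\prime}A^2T_0^\circ=\Sigma+O_p\Big(\frac{\sqrt K}h+\frac K{\sqrt{nh^3}}\Big)=\Sigma+o_p(K/h).$$
Also $U'A^2T_0^\circ=O_p(h^{-1/2})$. Thus
$$M'\hat Z'\hat ZM=U'A^2U+S^{-1}\Sigma S^{-1}+o_p(b_n^2).$$
By (6) and (7), $\hat H^{-1}\ell=M(x+o_p(1))/\mu$. Therefore $(\mu/b_n)^2\ell'\hat V\ell=s_n^2+o_p(1)$, which proves that $\ell'\hat V\ell/\ell'V_n\ell\to_p1$.

Finally, suppose that $K/(h\mu^2)\to0$. Then the term $K\Gamma_n/(2h)$ is negligible in $\ell'V_n\ell$, and Lemma A.1.3 gives the efficiency claim. ∎

### B.4 Proof of Theorem 4

Let $g$ be the standard logistic density, shifted so that its distribution function $G$ satisfies $G(0)=\tau$. Then $|(\log g)'|\le1$. For $\beta\in[0,\frac12]$, let $\gamma\in[-\beta,0]$ solve $G(\gamma+\beta)+G(\gamma)=2\tau$. Take $\theta_0=(\gamma,\beta)'$ and
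$$f(x|v)=\begin{cases}2g(x+\gamma+\beta)-g(x),&v<1/4,\\ g(x),&1/4\le v\le3/4,\\ 2g(x+\gamma)-g(x),&v>3/4.\end{cases}$$
These densities are positive, since $2e^{-1/2}>1$, and they give $\Pr(\varepsilon_i\le0)=\tau$.

Note that $\bar m\to0$. For $|m_i|\le1/4$, the density of $(Y_i,D_i)$ is
$$\tfrac12g(y)+m_ig(y-\gamma-\beta)\ \text{ on }D_i=1,\qquad \tfrac12g(y)-m_ig(y-\gamma)\ \text{ on }D_i=0 .$$
At $m=0$ the sample has a law $P_0$ that does not depend on $\beta$. The likelihood ratio of observation $i$ relative to $P_0$ is $1+m_i\phi_\beta(Y_i,D_i)$, where $\phi_\beta$ is centered under $P_0$ and $|\phi_\beta|\le4$. Let $k=\mathbb E_0\phi_\beta^2$ and $N=n/K$.

Pair the groups, and give the two groups in each pair opposite signs. Choose these signs uniformly and independently across pairs. The likelihood ratio of the resulting mixture has second moment
$$\Big[\tfrac12(1+k\bar m^2)^{2N}+\tfrac12(1-k\bar m^2)^{2N}\Big]^{K/2}\le\big[\cosh(2Nk\bar m^2)\big]^{K/2}\le\exp\Big(\frac{256\,|m|^4}K\Big)\le L,$$
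for a constant $L$ that does not depend on $n$ or $\beta$.

Take an integer $J\ge4L$, and set $\beta_j=j/(2J)$ for $j=1,\dots,J$ and $\epsilon=1/(4J)$. The events $\{|\hat\beta-\beta_j|<\epsilon\}$ are disjoint, so one of them has $P_0$-probability at most $1/J$. By Cauchy–Schwarz, its probability under the mixture for $\beta_j$ is at most $\sqrt{L/J}\le1/2$. The same bound then holds for at least one choice of signs. ∎

## C Verification of the examples

**Example 1.** Take $\chi(\theta)=\theta-\theta_0$. The rows of $\nabla\bar\psi$ are bounded and $C$-Lipschitz, $\|x\|_*\le3|x|$, and $\sqrt n\le C\mu$. Both conditions follow.

**Example 2.** In either case, the third term of $\|x\|_*$ is at most $|Px|$. Hence
$$\|\Pi y\|_*^2\le C\Big(y'Hy+2\sum_iP_{ii}(\pi_i'y)^2\Big)\le C(y'Hy+K|y|^2)\le Cy'Hy .$$
Write $\bar\psi=X\chi_X+\varrho$, with $\chi_X=(X'X)^{-1}X'\bar\psi$ and $\varrho=(I-P_X)\bar\psi$. We have $P\varrho=(P-P_X)\bar\psi$. The second term of the seminorm contributes at most $C\sqrt K\le C\mu$ to the size and to the Lipschitz constant of $\nabla\varrho$. So $\nabla\varrho$ is bounded by $C\mu$ and $C\mu$-Lipschitz in $\|\cdot\|_*$.

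Let $\chi_0$ stack $\chi_X$ and the coordinates of $\delta$ that multiply $D_i$. The matrix $\nabla\chi_0(\theta_0)$ is block triangular, and it and its inverse are bounded. With $\chi=\nabla\chi_0(\theta_0)^{-1}\chi_0$ we get $R=\varrho-\nabla\varrho(\theta_0)\chi$, which satisfies Assumption 3.2.

**Example 3.** Assumption 1 is immediate. The bound $\Gamma_n\succeq cI$ holds because $f(0|v)>0$.

Let $F(\cdot|v)$ be the conditional distribution function, and define
$$g_1(\theta)=\int_0^{1/2}F(\delta_1+\delta_2|v)\,dv+\int_{1/2}^1F(\delta_1|v)\,dv-\tau,\qquad g_2(\theta)=F(\delta_1+\delta_2|\tfrac12)-F(\delta_1|\tfrac12).$$
The map $g=(g_1,g_2)'$ vanishes only at $\theta_0$. Its Jacobian $\dot g$ at $\theta_0$ is triangular with positive diagonal.

With $X=[\mathbf 1,m]$, we have $\bar\psi=Xg+\varrho$. The entry $\varrho_i$ and its first two derivatives are $o(|m_i|)$, uniformly in $i$ and $\theta$. For large $n$,
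$$|Xy|^2=ny_1^2+|m|^2y_2^2\ge|m|^2|y|^2,\qquad |AXy-Xy|\le\max_iP_{ii}\,|Xy|=o(|Xy|).$$
It follows that $y'Hy$ and $|\Pi y|^2$ both equal $(1+o(1))|X\dot gy|^2$, uniformly in $y$, and that
$$\bar\psi'A\bar\psi=(1+o(1))|Xg|^2+o(|m|^2).$$
This gives Assumptions 2 and 3.1, with $\mu\asymp|m|$. Taking $\chi=\dot g^{-1}g$ yields $R=\varrho-\nabla\varrho(\theta_0)\chi$, and hence Assumption 3.2.

Since $|m|^2=o(n)$, we obtain $\Lambda=uu'$, where $u$ is a unit vector orthogonal to $\nabla g_1(\theta_0)$. Its second coordinate $u_2$ is nonzero, and $\mu\sim|m|f(0|\frac12)|u_2|$. If $f(0|v)\equiv f$, then $\nabla g_1(\theta_0)=f\cdot(1,\frac12)'$, so $u=w/|w|$ with $w=(-\frac12,1)'$. In that case $\nu(u)=f\,\mathbb E|D_i-\frac12|/|w|=f/(2|w|)$, as used in Section 4. ∎
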